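# Failure of upper semi-continuity of the Royden-Kobayashi pseudo-norm, a proof by the open mapping theorem

Claude

*Autonomous unpublished manuscript*

*AMS classification: 32Q60, 32Q65, 32Q45.*

Let $\mathbb D$ be the unit disc in $\mathbb C$, with variable $\zeta=x+iy$. A $J$-holomorphic disc in an almost complex manifold $(X,J)$ is a $\mathcal C^1$ map $Z:\mathbb D\to X$ such that $Z_y=J(Z)Z_x$. The Royden-Kobayashi pseudo-norm of a tangent vector $V$ at $p$ is the infimum of $1/\lambda$ over all such discs with $Z(0)=p$ and $Z_x(0)=\lambda V$, $\lambda>0$. It is finite as soon as $J$ is Hölder continuous ([N-W]).

This pseudo-norm is upper semi-continuous on the tangent bundle for complex manifolds ([R]), for smooth structures ([K]), and for structures of class $\mathcal C^{1,\alpha}$ ([I-R]). Ivashkovich, Pinchuk and Rosay [I-P-R] found a counterexample of class $\mathcal C^{1/2}$, and Coffman and Pan [C-P] extended it to each exponent $\alpha<1$. Both proofs study the equation $f_{\bar\zeta}=|f|^\alpha$. They need elliptic regularity, a second order differential inequality for a power of $|f|$, a maximum or comparison principle, and a re-parameterization of the discs.

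This note gives a proof that needs only the open mapping theorem and the Schwarz Lemma.

**Theorem 1.** *For every $0<\alpha<1$, the bidisc $\mathbb D^2$ carries an almost complex structure of class $\mathcal C^\alpha$ whose Royden-Kobayashi pseudo-norm is not upper semi-continuous. More precisely, the vector $(1,0)$ has pseudo-norm at most $1$ at the point $(0,0)$, and at least $2$ at every point $(0,b)$ with $0<b<1$.*

The case $\alpha=\frac12$ is the main theorem of [I-P-R]. The structure is written down in Part II. It is chosen so that its discs satisfy an equation that can be integrated, and Theorem 1 will follow from the next statement. Throughout, $\beta=1-\alpha$, and powers are the principal ones, which are continuous on the closed right half-plane.

**Theorem 2.** *Let $c>0$, and let $g$ be holomorphic on $\mathbb D$ with $g(0)=0$. Let $f$ be a complex valued $\mathcal C^1$ function on $\mathbb D$ such that*
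$$\frac{\partial f}{\partial\bar\zeta}=\frac c\beta\, f^\alpha\, g\,\overline{g'}\qquad\text{wherever }\operatorname{Re}f>0. \tag{1}$$
*If $f(0)$ is real and positive, then every circle $|\zeta|=r$, $0<r<1$, contains a point at which $|f|^\beta>c|g|^2$.*

The model is the ordinary differential equation $u'=\frac{2c}{\beta}\,x\,u^\alpha$. Along a positive solution $u^\beta-cx^2$ is constant, so $u(0)>0$ forces $u^\beta>cx^2$. For equation (1), the function $f^\beta-c|g|^2$ is holomorphic instead of constant, and this turns out to be enough.

The triangular form of the structure, and the plan of showing that the disc $\mathbb D\times\{0\}$ cannot be moved, are taken from [I-P-R]. Separation of variables for $\bar\partial$-equations with a holomorphic nonlinearity was used by Coffman, Pan and Zhang ([C-P-Z], §4.1) to obtain local formulas for solutions. The contribution here is the choice of equation (1) and the global argument of Part I.

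## Part I.

We use the open mapping theorem in the following standard form.

**Lemma.** *Let $\omega\subset\mathbb C$ be open and bounded, and let $H$ be continuous on $\overline\omega$ and holomorphic on $\omega$. If $H$ takes a positive real value in $\omega$, then it takes a positive real value on $\partial\omega$.*

**Proof.** Let $t>0$ be the largest real number in the compact set $H(\overline\omega)$. Among the points where $H=t$, choose one, $p$, of largest modulus. Suppose that $p\in\omega$. If $H$ is constant near $p$, the choice of $p$ is contradicted. Otherwise $H(\omega)$ contains a neighborhood of $t$, and the choice of $t$ is contradicted. So $p\in\partial\omega$. Q.E.D.

**Proof of Theorem 2.** Set
$$\omega=\{|\zeta|<r,\ \operatorname{Re}f(\zeta)>0\},\qquad H=f^\beta-c|g|^2 .$$
Since $\operatorname{Re}f\ge0$ on $\overline\omega$, the function $H$ is continuous there. It is holomorphic on $\omega$, because by (1)
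$$H_{\bar\zeta}=\beta f^{-\alpha}f_{\bar\zeta}-c\,g\,\overline{g'}=0 .$$
Also $0\in\omega$ and $H(0)=f(0)^\beta>0$. The Lemma gives $p\in\partial\omega$ such that $H(p)$ is real and positive. Then
$$f(p)^\beta=H(p)+c|g(p)|^2>c|g(p)|^2 .$$
In particular $f(p)^\beta$ is real and positive, and therefore so is $f(p)$. A boundary point of $\omega$ at which $\operatorname{Re}f>0$ must lie on the circle $|\zeta|=r$. Q.E.D.

## Part II.

Denote the points of $\mathbb D^2$ by $(z,w)$ and tangent vectors by $(V,W)\in\mathbb C^2$. Take $c=2^{10}$ and set
$$A(z,w)=\frac c\beta\,z\,\big(|\operatorname{Re}w|+i\operatorname{Im}w\big)^\alpha,$$
$$J(z,w)(V,W)=\big(iV,\ iW-2iA(z,w)\overline V\big).$$
Applying $J$ twice gives $(-V,\,-W+2A\overline V-2A\overline V)$, so $J^2=-\mathbf 1$. The map $w\mapsto|\operatorname{Re}w|+i\operatorname{Im}w$ is a Lipschitz map into the closed right half-plane. On that half-plane $\xi\mapsto\xi^\alpha$ is $\alpha$-Hölder, as one sees by integrating its derivative along segments. Hence $J$ is of class $\mathcal C^\alpha$.

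For $Z=(g,f)$, the equation $Z_y=J(Z)Z_x$ reads $g_y=ig_x$ and $f_y=if_x-2iA(g,f)\overline{g_x}$. Equivalently,
$$g\ \text{is holomorphic},\qquad \frac{\partial f}{\partial\bar\zeta}=A(g,f)\,\overline{g'} . \tag{2}$$
Since $A(z,0)=0$, the disc $\zeta\mapsto(\zeta,0)$ satisfies (2). So the pseudo-norm of $(1,0)$ at $(0,0)$ is at most $1$.

CLAIM: *Let $0<b<1$. If $Z$ is a $J$-holomorphic disc in $\mathbb D^2$ with $Z(0)=(0,b)$ and $Z_x(0)=(\lambda,0)$, $\lambda>0$, then $\lambda<\frac12$.*

By the Claim, the pseudo-norm of $(1,0)$ at $(0,b)$ is at least $2$. Letting $b$ tend to $0$ gives Theorem 1.

**Proof of the Claim.** Write $Z=(g,f)$, and suppose that $\lambda=g'(0)\ge\frac12$. By the Schwarz Lemma, $|g(\zeta)/\zeta|\le1$ and $\lambda\le 1$. The Schwarz Lemma, applied now to $\frac12\big(g(\zeta)/\zeta-\lambda\big)$, gives
$$|g(\zeta)/\zeta-\lambda|\le2|\zeta| .$$
On the circle $|\zeta|=\frac18$ we therefore have $|g|\ge\frac18\big(\frac12-\frac14\big)=2^{-5}$, that is, $c|g|^2\ge1$.

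Where $\operatorname{Re}f>0$, the equation for $f$ in (2) is exactly (1). Since $f(0)=b>0$, Theorem 2 yields a point of that circle at which $|f|>1$. But $f$ takes its values in $\mathbb D$. Q.E.D.

**Comments.** Theorem 1 does not depend on what follows.

1) On $\{\operatorname{Re}w>0\}$ the structure is integrable, with holomorphic coordinates $z$ and $w^\beta-c|z|^2$. This is why no second derivatives are needed. The values of $A$ for $\operatorname{Re}w<0$ play no role, and any $\mathcal C^\alpha$ extension would do.

2) The same proof gives *a single counterexample that is of class $\mathcal C^\alpha$ for all $\alpha<1$*, whereas [C-P] has one example for each exponent. On the half-disc $\{|\xi|<1,\ \operatorname{Re}\xi\ge0\}$, replace $\xi^\beta$ by
$$G(\xi)=\frac1{1-\log\xi},\qquad G(0)=0 .$$
This function is continuous on the half-disc, holomorphic inside it, and of modulus less than $1$. It is real and positive only when $\xi$ is. Take
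$$A(z,w)=\frac{cz}{G'(\xi)}=cz\,\xi(1-\log\xi)^2,\qquad \xi=|\operatorname{Re}w|+i\operatorname{Im}w,$$
with $A(z,0)=0$. The derivative of $\xi(1-\log\xi)^2$ is $O(|\xi|^{\alpha-1})$ for every $\alpha<1$, which gives the stated regularity. Part I, with $H=G(f)-c|g|^2$, gives a point on each circle $|\zeta|=r$ at which $c|g|^2<G(f)<1$. The Claim follows as before. The case of Lipschitz structures is not addressed here.

3) The auxiliary Theorem 2 of [I-P-R] has been bypassed. It says that $\sup|h|\ge\frac1{10}$ if $h$ is continuous on $\mathbb D$, $h(0)\ne0$, and $h$ is a $\mathcal C^1$ solution of $h_{\bar\zeta}=|h|^{1/2}$ on $\{h\neq0\}$. For completeness, here is a shorter computation for it, still following the method of [I-P-R].

On $\{h\ne0\}$ the function $h$ is smooth, by elliptic regularity for $\bar\partial$. Let $\ell$ be a local branch of $\log h$, and set $u=\operatorname{Re}\ell$ and $a=\ell_{\bar\zeta}=e^{u/2-\ell}$. Then $|a|^2=1/|h|$ and $\ell_\zeta=2u_\zeta-\bar a$, so
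$$u_{\zeta\bar\zeta}=\operatorname{Re}a_\zeta=|a|^2-\tfrac32\operatorname{Re}(a\,u_\zeta).$$
Consequently
$$|h|_{\zeta\bar\zeta}=|h|\big(u_{\zeta\bar\zeta}+|u_\zeta|^2\big)=|h|\,\big|u_\zeta-\tfrac34\bar a\big|^2+\tfrac7{16}\ \ge\ \tfrac7{16}.$$
Thus $|h|-\frac7{16}|\zeta|^2$ is subharmonic on $\{h\ne0\}$ and positive at $0$. If $\sup|h|\le\frac7{16}$, its upper limit at every boundary point of that set is at most $0$, contrary to the maximum principle. Hence $\sup|h|>\frac7{16}$.

## REFERENCES.

[C-P] A. Coffman, Y. Pan. Some nonlinear differential inequalities and an application to Hölder continuous almost complex structures. Ann. Inst. H. Poincaré Anal. Non Linéaire **28** (2011), 149–157.

[C-P-Z] A. Coffman, Y. Pan, Y. Zhang. Continuous solutions of nonlinear Cauchy-Riemann equations and pseudoholomorphic curves in normal coordinates. arXiv:1410.1582.

[I-P-R] S. Ivashkovich, S. Pinchuk, J-P. Rosay. Upper semi-continuity of the Royden-Kobayashi pseudo-norm, a counterexample for Hölderian almost complex structures. arXiv:math/0402331.

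[I-R] S. Ivashkovich, J-P. Rosay. Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds. Ann. Inst. Fourier **54** (2004), 2387–2435.

[K] B.S. Kruglikov. Existence of close pseudoholomorphic disks for almost complex manifolds and an application to the Kobayashi-Royden pseudonorm. Funct. Anal. Appl. **33** (1999), 38–48.

[N-W] A. Nijenhuis, W. Woolf. Some integration problems in almost complex and complex manifolds. Ann. of Math. **77** (1963), 424–489.

[R] H. Royden. The extension of regular holomorphic maps. Proc. A.M.S. **43** (1974), 306–310.
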